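\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\lda}{\lambda}
\newcommand{\Lda}{\Lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{Sharp Schauder estimates for nonuniformly elliptic nonlocal fully nonlinear equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Schauder estimates for concave nonlocal equations whose kernels lie between two different powers, $|y|^{-n-\sigma}$ and $|y|^{-n-\tau}$. For $C^\al$ data they hold when $\tau-\sigma<\al$, and they fail when $\tau-\sigma=\al$. The main tool is a one-sided Evans--Krylov theorem, which uses no Harnack inequality and no comparability of the kernels. It also gives optimal interior regularity for Bellman equations with degenerate diffusions and jumps of arbitrary orders. Finally, we show that the parabolic Krylov--Safonov theorem is false for operators of variable order.
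\end{abstract}

\section{Introduction}

The value function of a controlled jump process solves a nonlocal Bellman equation. The regularity theory of such equations was founded by L. Caffarelli and L. Silvestre \cite{CS09,CS11}, and its Schauder estimates are due to T. Jin and J. Xiong \cite{JX} and to J. Serra \cite{Se}. This theory assumes that all the kernels are comparable to one power of $|y|$. The assumption fails as soon as the controller can choose between processes of different orders, or the order depends on the position. In this paper we remove it. We study
\be\label{eq:main}
\inf_{a\in\mathcal A}\{L_au(x)+f_a(x)\}=0\quad\mbox{in }B_2,\qquad L_au(x)=\int_{\R^n}\delta u(x,y)K_a(x,y)\ud y,
\ee
where $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$ and $K_a(x,y)=K_a(x,-y)$. Solutions are bounded and continuous in $\R^n$, and are understood in the viscosity sense of \cite{CS09}.

Fix two orders $0<\sigma\le\tau<2$, and put $K^*(y)=\max\{|y|^{-n-\sigma},|y|^{-n-\tau}\}$. We assume that
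\be\label{eq:growth}
\frac{\lda\,\chi_{B_1}(y)}{|y|^{n+\sigma}}\le K_a(x,y)\le\Lda K^*(y),\qquad |\nabla_yK_a(x,y)|\le\Lda\frac{K^*(y)}{|y|},
\ee
and that the data are H\"older continuous:
\be\label{eq:holder}
|K_a(x,y)-K_a(x',y)|\le\Lda|x-x'|^\al K^*(y),\qquad \|f_a\|_{C^\al(B_2)}\le M_f.
\ee
When $\sigma<\tau$, the ratio between two admissible kernels can blow up like $|y|^{\sigma-\tau}$. We call the kernels \emph{pointwise elliptic}, with constant $\Theta\ge1$, if for every $a$ and $x$ there is a function $k=k_{a,x}$ on $(0,1)$ such that
\be\label{eq:pointwise}
\begin{gathered}
k(|y|)\le K_a(x,y)\le\Theta k(|y|)\quad\mbox{for }0<|y|<1,\\
r^{n+\sigma}k(r)\mbox{ is nonincreasing},\qquad r^{n+\tau}k(r)\mbox{ is nondecreasing}.
\end{gathered}
\ee
No relation is required between the different $k_{a,x}$. The model cases, for which $\Theta=1$, are
\[
K_a=|y|^{-n-s_a(x)}\qquad\mbox{and}\qquad K_a=|y|^{-n-\sigma}+b_a(x)|y|^{-n-\tau}.
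\]
Here $s_a$ and $b_a$ are bounded in $C^\al$, the $s_a$ take values in a compact subset of $(\sigma,\tau)$, and $b_a\ge0$ may vanish.

Our main result is the following.

\begin{thm}\label{thm:schauder}
Assume \eqref{eq:growth} and \eqref{eq:holder}, with $\sigma+\al\in(0,2)\setminus\{1\}$ and
\be\label{eq:gap}
\tau-\sigma<\al<1.
\ee
Assume also one of the following:
\begin{itemize}
\item[(i)] \eqref{eq:pointwise} holds and $\al<\bar\al:=c(n)(2-\tau)/\Theta$, where $c(n)>0$ is a dimensional constant;
\item[(ii)] $\sigma+\al<1$;
\item[(iii)] the equation is linear.
\end{itemize}
Then every viscosity solution of \eqref{eq:main} is classical in $B_{1/2}$, and
\[
\|u\|_{C^{\sigma+\al}(B_{1/2})}\le C\left(\|u\|_{L^\infty(\R^n)}+M_f\right),
\]
where $C$ depends only on $n,\sigma,\tau,\al,\lda,\Lda$ and, in case (i), on $\Theta$.

The gap bound is sharp. If $\tau-\sigma=\al$, then for every $\gamma\in(\sigma,\tau)$ there is a linear equation satisfying \eqref{eq:growth}--\eqref{eq:pointwise} with a solution that equals $|x|^\gamma$ in $B_2$.
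\end{thm}

Thus the Schauder theory survives exactly as long as the spread of the orders is smaller than the H\"older exponent of the data. At the threshold, the gain over $C^\sigma$ can be arbitrarily small.

A restriction like $\al<\bar\al$ is already present in \cite{JX,Se}. Beyond it, and without pointwise ellipticity, one half of the estimate remains true. That half is enough to evaluate the equation pointwise.

\begin{thm}\label{thm:strong}
Assume \eqref{eq:growth}, \eqref{eq:holder}, \eqref{eq:gap}, $\sigma+\al<2$, and
\be\label{eq:relative}
|K_a(x,y)-K_a(x',y)|\le\Lda|x-x'|^\al K_a(x,y).
\ee
Let $u$ be a viscosity solution of \eqref{eq:main}, and let $M=\|u\|_{L^\infty(\R^n)}+M_f$. Then for all $x\in B_{1/2}$ and $h\in\R^n$,
\[
\delta u(x,h)\le CM|h|^{\sigma+\al},\qquad \sup_{a\in\mathcal A}\int_{\R^n}|\delta u(x,y)|K_a(x,y)\ud y\le CM,
\]
and \eqref{eq:main} holds almost everywhere in $B_{1/2}$. The constant $C$ depends only on $n,\sigma,\tau,\al,\lda,\Lda$. The second estimate fails if $\tau-\sigma=\al$.
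\end{thm}

For translation invariant operators and smooth data no gap bound is needed, and local terms are allowed. Let $\mathscr L(\lda,\Lda,\sigma)$ be the class of all L\'evy operators
\[
L\varphi(x)=\mathrm{tr}(AD^2\varphi)+b\cdot\nabla\varphi+\int_{\R^n}\big(\varphi(x+y)-\varphi(x)-\chi_{B_1}(y)\,y\cdot\nabla\varphi(x)\big)\nu(\mathrm dy)
\]
with constant coefficients such that
\[
A\ge0,\qquad |A|+|b|+\int_{\R^n}\min(1,|y|^2)\,\nu(\mathrm dy)\le\Lda,\qquad \nu(\mathrm dy)\ge\frac{\lda\,\chi_{B_1}(y)}{|y|^{n+\sigma}}\ud y.
\]
The matrix $A$ may be degenerate or zero, $\nu$ need not be symmetric, and $\sigma>0$ may be as small as we like. We write $Q_r=B_r\times(-r,0)$.

\begin{thm}\label{thm:levy}
Let $L_a\in\mathscr L(\lda,\Lda,\sigma)$ have L\'evy measures $K_a(y)\ud y$, with
\[
|\nabla^jK_a(y)|\le\Lda|y|^{-n-j}\max\{|y|^{-\sigma},|y|^{-2}\},\quad j=0,1,2.
\]
Let the $f_a$ be equicontinuous in $\overline Q_2$, with $\|f_a(\cdot,t)\|_{C^2(B_2)}\le M_f$. If $u$ is a bounded continuous viscosity solution of
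\[
u_t=\inf_{a\in\mathcal A}\{L_au+f_a\}\quad\mbox{in }Q_2,
\]
and $M=\|u\|_{L^\infty}+M_f$, then $D_x^2u\le CM\,I$ in $Q_1$, where $C=C(n,\sigma,\lda,\Lda)$. If $u$ and the $f_a$ do not depend on $t$, then
\[
\sup_{a\in\mathcal A}\|L_au\|_{L^\infty(B_{1/2})}\le CM,
\]
and $u\in C^{1,1}(B_{1/2})$ as soon as one of the matrices $A_a$ is positive definite.
\end{thm}

The last two conclusions are optimal: $L_au$ can be discontinuous, and $u$ need not be $C^2$. See Section \ref{sec:noC2}.

The proofs in \cite{CS11,JX,Se} rest on the Krylov--Safonov theorem. For elliptic equations of variable order, that theorem was proved by R. Bass and M. Kassmann \cite{BK} and by L. Silvestre \cite{Si}. Whether it holds for parabolic equations of variable order is one of the open problems listed in \cite{Wiki}. The answer is negative, however small the range of orders. Hence that route to Theorem \ref{thm:levy} is closed.

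\begin{thm}\label{thm:KS}
Let $0<\sigma<\tau<2$ and $\sigma<n$. There are $t_0>0$, a Borel function $s(x,t)$ with values in $[\sigma,\tau]$, and a bounded smooth solution of
\[
u_t+(-\Delta)^{s(x,t)/2}u=0\quad\mbox{in }\R^n\times(-t_0,0),
\]
such that $u(0,t)-u(x_t,t)\to1$ as $t\to0$, for some points $x_t\to0$. In particular, such equations have no interior estimate for the modulus of continuity.
\end{thm}

The estimates of \cite{JX,Se} were extended to nonsymmetric kernels and parabolic equations by H. Dong and H. Zhang \cite{DZ}, and to state dependent control sets by A. Ciomaga, A. Rodr\'iguez-Paredes and E. Topp \cite{CRT}. M. Kim and K.-A. Lee \cite{KL} replaced the power of $|y|$ by a more general profile, and C. Mou and Y. Zhang \cite{MZ} treated uniformly elliptic diffusions with jumps. In all these works the leading parts of the operators are comparable with each other. For linear equations with variable coefficients, see R. Bass \cite{B}, F. K\"uhn \cite{K}, and X. Fern\'andez-Real and X. Ros-Oton \cite{FR}.

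For local variational problems, the nonuniformly elliptic Schauder theory and its sharp gap bound are due to C. De Filippis and G. Mingione \cite{DM1,DM2}. Theorem \ref{thm:schauder} is a nonlocal, fully nonlinear counterpart of their results. H\"older continuity for nonlocal double phase equations was studied in \cite{DP,BOS}.

Interior one-sided bounds on second derivatives were obtained by the Bernstein technique in two papers. X. Cabr\'e, S. Dipierro and E. Valdinoci \cite{CDV} treat equations built from fractional Laplacians, possibly of different orders. X. Ros-Oton, C. Torres-Latorre and M. Weidner \cite{RTW} treat general smooth elliptic kernels. Semiconcavity in the whole space for degenerate equations is proved by C. Mou \cite{Mo}.

Unlike those of \cite{CS11,JX}, our constants degenerate as the orders tend to $2$. Theorem \ref{thm:schauder} does not reach the range $\sigma+\al>2$.

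The main difficulty is that \eqref{eq:main} has no scaling. Under a blow-up the operators diverge at different rates, and the limit equation belongs to no ellipticity class. We therefore use neither blow-up nor a Harnack inequality. We first bound $\delta u$ from above by a maximum principle, in which the part of the kernel above the lower bound can be discarded. Once $u$ is almost concave, we compare the equation at a given point with the equation at a nearby point where $u$ is flat. This comparison involves only one kernel, so it does not matter that the kernels are not comparable. It leads to a hole-filling inequality of the type introduced by K.-O. Widman \cite{W}, and hence to the bound from below. The idea of maximizing second differences goes back to H. Ishii and P.-L. Lions \cite{IL}, and the comparison of the equation at two points is used in \cite{CS11}.

Section \ref{sec:EK} contains the one-sided estimate. In Section \ref{sec:schauder} we prove the estimates of Theorems \ref{thm:schauder}--\ref{thm:levy}. Section \ref{sec:examples} contains the counterexamples and the proof of Theorem \ref{thm:KS}. In the Appendix we approximate viscosity solutions by classical ones.

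\section{A one-sided Evans--Krylov theorem}\label{sec:EK}

\subsection{Statement and idea of the proof}

Let $\mathcal M^+$ be the supremum of the operators in $\mathscr L(\lda,\Lda,\sigma)$. Second differences are always taken in the variable $x$.

\begin{thm}\label{thm:onesided}
Let $\al\in[0,2]$, $\beta=\sigma+\al\ne2$, $0<\rho<R\le2$ and $d=R-\rho$. Let $u$ be bounded and continuous in $\R^n\times(-R,0)$, with
\[
\delta u(x,h;t)\le H|h|^\al\quad\mbox{for all }x,h,t.
\]
Suppose that for every $|h|\le d/2$ the function $w=\delta u(\cdot,h;\cdot)$ is a viscosity subsolution of
\[
w_t-\mathcal M^+w\le\theta|h|^\al\quad\mbox{in }Q_{R-d/2}.
\]
Then, for $(x,t)\in Q_\rho$ and all $h$,
\[
\delta u(x,h;t)\le C(d^{-2}H+\theta)|h|^{\min(\beta,2)},\qquad C=C(n,\sigma,\al,\lda,\Lda).
\]
\end{thm}

The proof is based on the identity
\be\label{eq:identity}
\delta u(z+h,h)+2\,\delta u(z,h)+\delta u(z-h,h)=\delta u(z,2h).
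\ee
Suppose that $\beta<2$ and that $\delta u(z,h)\le N|h|^\beta$, with equality at some $(x,h)$. The right-hand side of \eqref{eq:identity} is at most $2^\beta N|h|^\beta$, and $2^\beta<4$. So $\delta u(\cdot,h)$ cannot be close to its maximum at three consecutive points of a progression with step $h$. It must stay well below its maximum on a fixed fraction of $B_{2|h|}(x)$. A nonlocal operator at $x$ detects this set directly, through the lower bound on its kernel.

\subsection{Proof of Theorem \ref{thm:onesided}}

We may assume $H>0$. Let $\bar\beta=\min(\beta,2)$. Put $\omega(r)=r^\beta$ if $\beta<2$, and $\omega(r)=r^2-r^\beta$ if $\beta>2$. In both cases
\[
4\omega(r)-\omega(2r)=c_\beta r^\beta,\qquad c_\beta=|4-2^\beta|>0.
\]
Fix $r_0=cd$, with $c\le1/8$ so small that $\omega(r)\ge r^{\bar\beta}/2$ for $r\le2r_0$. Let $\phi(x,t)$ be smooth, with $0\le\phi\le1$, $\phi=0$ in $Q_\rho$, $\phi=1$ outside $Q_{R-d/2}$ for $t<0$, and
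\[
|\phi_t|+|\nabla\phi|+|D^2\phi|\le Cd^{-2}.
\]
Let $N=C_1(d^{-2}H+\theta)$, with $C_1$ large. It suffices to show that, for every $\va>0$,
\[
m:=\sup_{x,\ t,\ |h|\le2r_0}\Big\{\delta u(x,h;t)-N\omega(|h|)-H|h|^\al\phi(x,t)-\frac{\va}{|t|}\Big\}\le0.
\]
Indeed, for $|h|\ge r_0$ the conclusion already follows from the hypothesis.

Suppose that $m>0$. The expression in braces is negative outside $Q_{R-d/2}$, for $t$ near $0$, for $h=0$, and, if $C_1$ is large, for $r_0\le|h|\le2r_0$. Hence the supremum is attained at some $(x,t)\in Q_{R-d/2}$ and some $h$ with $0<|h|<r_0$. Set
\[
\Phi(z,t')=m+N\omega(|h|)+H|h|^\al\phi(z,t')+\frac{\va}{|t'|},\qquad D(z)=\Phi(z,t)-\delta u(z,h;t).
\]
Then $D\ge0$ in $\R^n$ and $D(x)=0$. We use \eqref{eq:identity} and bound $\delta u(z,2h;t)$ by the definition of $m$. For every $z$ this gives
\[
\begin{split}
D(z+h)+2D(z)+D(z-h)&\ge c_\beta N|h|^\beta+H|h|^\al\big(\delta\phi(z,h;t)+(4-2^\al)\phi(z,t)\big)\\
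&\ge c_\beta N|h|^\beta-Cd^{-2}H|h|^{\al+2}\ \ge\ \tfrac12c_\beta N|h|^\beta,
\end{split}
\]
provided $C_1$ is large. Integrating over $z\in B_{|h|}(x)$, we obtain $\int_{B_{2|h|}(x)}D\ge cN|h|^{n+\beta}$. Therefore
\be\label{eq:gain}
\int_{B_1}\frac{D(x+y)}{|y|^{n+\sigma}}\ud y\ge cN|h|^{\beta-\sigma}=cN|h|^\al.
\ee

On the other hand, $\Phi$ touches $w=\delta u(\cdot,h;\cdot)$ from above at $(x,t)$. Take the test function that equals $\Phi$ in $B_\varrho(x)$ and $w$ outside. An operator $L\in\mathscr L(\lda,\Lda,\sigma)$, applied to it at $(x,t)$, gives
\[
L\Phi(x,t)-\int_{|y|\ge\varrho}D(x+y)\,\nu(\mathrm dy)\le Cd^{-2}H|h|^\al-\lda\int_{B_1\setminus B_\varrho}\frac{D(x+y)}{|y|^{n+\sigma}}\ud y.
\]
Moreover $\Phi_t\ge-Cd^{-2}H|h|^\al$. We insert these bounds in the viscosity inequality, let $\varrho\to0$, and use \eqref{eq:gain}. The result is $c\lda N\le Cd^{-2}H+\theta$, which is false for $C_1$ large.\qed

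\subsection{Functions with a one-sided bound}

In the next two lemmas $u$ is bounded and continuous in $B_{2r}$, $\beta\in(0,2]$, and
\[
\delta u(x,h)\le N|h|^\beta\quad\mbox{whenever }x\pm h\in B_{2r}.
\]

\begin{lem}\label{lem:first}
If $0<\mu\le\min(\beta,1)$ and $(\mu,\beta)\ne(1,1)$, then
\[
[u]_{C^\mu(B_r)}\le4r^{-\mu}\|u\|_{L^\infty(B_{2r})}+C(\beta,\mu)Nr^{\beta-\mu}.
\]
\end{lem}

\begin{proof}
Let $x,x+h\in B_r$. We may assume $0<|h|\le r/2$. Choose $j$ with $r/2<2^j|h|\le r$. The hypothesis gives
\[
u(x+h)-u(x)\ge\tfrac12\big(u(x+2h)-u(x)\big)-\tfrac12N|h|^\beta.
\]
Iterating, we find
\[
u(x+h)-u(x)\ge-2^{1-j}\|u\|_{L^\infty}-N|h|^\beta\sum_{i<j}2^{i(\beta-1)}.
\]
The last term is at most $CN|h|^\mu r^{\beta-\mu}$ in absolute value. Exchanging $x$ and $x+h$ gives the upper bound.
\end{proof}

Let $W(r)=\inf_\ell\|u-\ell\|_{L^\infty(B_r)}$, where $\ell$ ranges over the affine functions.

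\begin{lem}\label{lem:osc}
If $\beta>1$, then
\[
W(r)\le C(n)\,r^{-n}\int_{B_{2r}}|\delta u(0,y)|\ud y+C(n,\beta)Nr^\beta.
\]
\end{lem}

\begin{proof}
The functions $q_j(y)=2^j(u(2^{-j}y)-u(0))$ satisfy
\[
q_j(y)\le q_{j+1}(y)+N2^{-j(\beta-1)}|y|^\beta,\qquad \delta q_j(y,h)\le N2^{-j(\beta-1)}|h|^\beta.
\]
By Lemma \ref{lem:first} they are equi-Lipschitz for large $j$. So they converge to a concave function vanishing at $0$, which lies below some linear function $p\cdot y$. Summing the first inequality, we get
\[
v(y):=u(0)+p\cdot y+CNr^\beta-u(y)\ge0\quad\mbox{in }B_{2r}.
\]
The mean of $v$ over $B_{2r}$ equals $CNr^\beta$ minus half the mean of $\delta u(0,\cdot)$. For $x\in B_r$, we average the inequality $2v(x)\le v(x+h)+v(x-h)+Nr^\beta$ over $h\in B_r$. This gives $0\le v(x)\le C(n)r^{-n}\int_{B_{2r}}v+Nr^\beta$, and the lemma follows.
\end{proof}

\section{Schauder estimates}\label{sec:schauder}

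Let $\beta=\sigma+\al$, so that $\tau<\beta<2$. To treat Theorems \ref{thm:schauder} and \ref{thm:strong} together, we put
\[
\bar K_a(x,y)=K^*(y)\quad\mbox{in Theorem \ref{thm:schauder}},\qquad \bar K_a(x,y)=K_a(x,y)\quad\mbox{in Theorem \ref{thm:strong}}.
\]
In both cases
\be\label{eq:barK}
|K_a(x,y)-K_a(x',y)|\le\Lda|x-x'|^\al\bar K_a(x,y).
\ee
We define
\[
S(R)=[u]_{C^\al(B_R)}+\sup_{x\in B_R,\ a\in\mathcal A}\int_{\R^n}|\delta u(x,y)|\bar K_a(x,y)\ud y.
\]

\begin{prop}\label{prop:apriori}
Assume the hypotheses of Theorem \ref{thm:schauder} or of Theorem \ref{thm:strong}. Let $u\in L^\infty(\R^n)\cap C^{\tau+\va}_{loc}(B_1)$, for some $\va>0$, solve the equation in $B_1$, and let $\|u\|_{L^\infty(\R^n)}+M_f\le1$. Then for every $\rho<1$,
\[
S(\rho)\le C,\qquad \delta u(x,h)\le C|h|^\beta\quad\mbox{for }x\in B_\rho,\ h\in\R^n.
\]
Under the hypotheses of Theorem \ref{thm:schauder}, also $|\delta u(x,h)|\le C|h|^\beta$. The constant $C$ depends only on $\rho$ and on the quantities listed in the theorems.
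\end{prop}

\begin{proof}
Fix $0<\rho<R<1$, and let $d=R-\rho$ and $E=1+S(R)$. We write $X\lesssim Y$ if $X\le Cd^{-\kappa}Y$, for constants $C,\kappa$ that depend only on the data. The proof has four steps.

\medskip
\emph{Step 1}: The bound from above.
\medskip

Let $\eta\in C_c^\infty(B_R)$ be a standard cut-off function with $\eta=1$ in $B_{R-d/8}$. Then $\tilde u=\eta u$ solves the equation in $B_{R-d/4}$, with $f_a$ replaced by
\[
\tilde f_a(x)=f_a(x)+2\int_{\R^n}(1-\eta(z))u(z)K_a(x,z-x)\ud z.
\]
By \eqref{eq:growth} and \eqref{eq:holder},
\[
\|\tilde f_a\|_{C^\al(B_{R-d/4})}\lesssim1,\qquad [\tilde u]_{C^\al(\R^n)}+\sup_{x\in B_{R-d/4}}\int_{\R^n}|\delta\tilde u(x,y)|\bar K_a(x,y)\ud y\lesssim E.
\]
In Steps 1--3 we drop the tildes.

Let $x\pm h\in B_{R-d/4}$ and $h\neq0$. Choose $a$ with $L_au(x)+f_a(x)\le|h|^\al$, and let $L$ be the translation invariant operator with kernel $K_a(x,\cdot)$. It belongs to $\mathscr L(\lda,C,\sigma)$. We have $L_au+f_a\ge0$ at $x\pm h$. By \eqref{eq:barK}, also $|Lu-L_au|\lesssim E|h|^\al$ at these points. Therefore
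\[
-L\big(\delta u(\cdot,h)\big)(x)\lesssim E|h|^\al.
\]
Theorem \ref{thm:onesided}, with radii $R-d/2$ and $R-d/4$, now gives
\be\label{eq:above}
\delta u(x,h)\le N|h|^\beta\quad\mbox{for }x\in B_{R-d/2},\ h\in\R^n,\qquad\mbox{where }N\lesssim E.
\ee

We have used that $E$ is finite. The integral term in $S(R)$ is finite because $u\in C^{\tau+\va}_{loc}$. As for the seminorm, the argument above works with any $\al'\le\al$ in place of $\al$. Together with Lemma \ref{lem:first}, it shows that $u\in C^{\al'}_{loc}(B_1)$ implies $u\in C^{\min(\al'+\sigma,\al)}_{loc}(B_1)$. After finitely many repetitions, $u\in C^\al_{loc}(B_1)$.

\medskip
\emph{Step 2}: A hole-filling inequality.
\medskip

In Steps 2 and 3 we prove that, under the hypotheses of Theorem \ref{thm:schauder},
\be\label{eq:twosided}
|\delta u(x,h)|\lesssim E|h|^\beta\quad\mbox{for }x\in B_\rho,\ h\in\R^n.
\ee
In case (ii) this follows from \eqref{eq:above} and Lemma \ref{lem:first}. In case (iii) it follows by applying \eqref{eq:above} to $\pm u$. So we assume (i) and $\beta>1$.

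Translate the point $x$ in \eqref{eq:twosided} to the origin. Then \eqref{eq:above} holds in $B_{d/2}$. For $t\le d/4$, put
\[
T(t)=\int_{B_t}\frac{|\delta u(0,y)|}{|y|^{n+\sigma}}\ud y,\qquad\mbox{so that}\quad T(d/4)\lesssim E.
\]
Lemma \ref{lem:osc} says that, for $r\le d/8$,
\be\label{eq:W}
W(r)\le C(n)\,r^{-n}\int_0^{2r}t^{n+\sigma}\ud T(t)+CNr^\beta.
\ee
Let $r_0=d/100$ and $0<r\le r_0$, and write
\[
I(r)=\int_0^{d/4}\min\Big(\frac tr,\frac rt\Big)\ud T(t).
\]

Let $\ell$ attain the infimum $W(r)$. Let $z$ minimize $u-\ell+4W(r)|\cdot|^2/r^2$ over $\overline B_r$; take $z=0$ if $W(r)=0$. Then $|z|\le r/\sqrt2$, and
\be\label{eq:flat}
\delta u(z,y)\ge-8W(r)r^{-2}|y|^2\quad\mbox{for }|y|\le r/4.
\ee
Choose $a$ with $L_au(z)+f_a(z)\le r^\al$, and let $K=K_a(0,\cdot)$. Since $L_au(0)+f_a(0)\ge0$, \eqref{eq:barK} gives
\be\label{eq:compare}
\int_{\R^n}\big(\delta u(z,y)-\delta u(0,y)\big)K(y)\ud y\lesssim Er^\al.
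\ee
The size of this kernel at the scale $r$ is $m=r^{n+\sigma}k_{a,0}(r)$. We only know that $m\ge\lda/\Theta$, but $m$ will cancel. By \eqref{eq:pointwise},
\[
\begin{aligned}
m|y|^{-n-\sigma}\le K(y)&\le\Theta m\,r^{\tau-\sigma}|y|^{-n-\tau}&&\mbox{for }|y|\le r,\\
K(y)&\le16\,\Theta m\,|y|^{-n-\sigma}&&\mbox{for }r/4\le|y|<1.
\end{aligned}
\]
We now estimate the four parts of the integral in \eqref{eq:compare}.

First, \eqref{eq:above} gives $-\delta u(0,y)\ge|\delta u(0,y)|-2N|y|^\beta$. Since $\beta>\tau$,
\[
-\int_{B_{r/4}}\delta u(0,y)K\ud y\ge mT(r/4)-CmNr^\al.
\]

Second, by \eqref{eq:flat} and \eqref{eq:W},
\[
-\int_{B_{r/4}}\delta u(z,y)K\ud y\le\frac{C(n)\Theta}{2-\tau}\,m\,r^{-\sigma}W(r)\le\frac{C(n)\Theta}{2-\tau}\,mI(r)+CmNr^\al.
\]

Third, let $r/4\le|y|\le r_0$. The points $0,z,\pm y,z\pm y$ lie in $B_{5|y|}$. We apply Lemma \ref{lem:first}, with $\mu=1$, to $u$ minus its best affine approximation in $B_{10|y|}$. This gives
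\[
|\delta u(z,y)-\delta u(0,y)|\le4r\,\frac{W(10|y|)}{|y|}+CNr|y|^{\beta-1}.
\]
We insert \eqref{eq:W}, integrate against $K$, and exchange the order of integration. Since $\al<1$,
\[
\begin{split}
\int_{r/4\le|y|\le r_0}|\delta u(z,y)-\delta u(0,y)|K\ud y
&\le C(n)\Theta m\int_0^{d/4}\frac{r\,t^{n+\sigma}}{\max(r,t)^{n+\sigma+1}}\ud T(t)+CmNr^\al\\
&\le C(n)\Theta\,mI(r)+CmNr^\al.
\end{split}
\]

Fourth, the integral over $|y|\ge r_0$ is $\lesssim Er^\al$ in absolute value, because $[u]_{C^\al(\R^n)}\lesssim E$.

We put these bounds in \eqref{eq:compare}, divide by $m$, and replace $r$ by $4r$. Since $I(4r)\le4I(r)$, we arrive at
\be\label{eq:hole}
T(r)\le C_0I(r)+E'r^\al\quad\mbox{for }0<r\le r_1:=r_0/4,
\ee
where $C_0=C(n)\Theta/(2-\tau)\ge1$ and $E'\lesssim E$.

\medskip
\emph{Step 3}: The bound from below.
\medskip

Define $\bar\al=1/(6C_0)$. This fixes $c(n)$ in Theorem \ref{thm:schauder}. For $0<\varrho<r_1$, let
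\[
J=\int_0^{d/4}\max(t,\varrho)^{-\bar\al}\ud T(t)<\infty.
\]
Multiply \eqref{eq:hole} by $r^{-1-\bar\al}$ and integrate over $(\varrho,r_1)$. By Fubini's theorem, the left-hand side is at least $\bar\al^{-1}\big(J-r_1^{-\bar\al}T(d/4)\big)$. For the right-hand side we use
\[
\int_\varrho^\infty\min\Big(\frac tr,\frac rt\Big)\frac{\mathrm dr}{r^{1+\bar\al}}\le\Big(\frac1{1+\bar\al}+\frac1{1-\bar\al}\Big)\max(t,\varrho)^{-\bar\al}\le3\max(t,\varrho)^{-\bar\al}.
\]
As $\al<\bar\al$, it follows that
\[
6C_0\big(J-r_1^{-\bar\al}T(d/4)\big)\le3C_0J+\frac{E'\varrho^{\al-\bar\al}}{\bar\al-\al}.
\]
Hence $J\lesssim E\varrho^{\al-\bar\al}$, and $T(\varrho)\le\varrho^{\bar\al}J\lesssim E\varrho^\al$. By \eqref{eq:W}, $W(\varrho/2)\lesssim E\varrho^\beta$. Since $|\delta u(0,h)|\le4W(|h|)$, this proves \eqref{eq:twosided} for $|h|<r_1/2$. For larger $h$ it follows from $|u|\le1$.

\medskip
\emph{Step 4}: Absorption.
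\medskip

We return to the original $u$, which agrees with $\tilde u$ in $B_{R-d/8}$. Let $x\in B_\rho$ and $0<r\le d/8$. In the case of Theorem \ref{thm:schauder}, we use \eqref{eq:twosided} for $|y|\le r$ and $|u|\le1$ for $|y|>r$. This gives
\be\label{eq:S}
\int_{\R^n}|\delta u(x,y)|\bar K_a(x,y)\ud y\lesssim Er^{\beta-\tau}+r^{-\tau}.
\ee
In the case of Theorem \ref{thm:strong}, the inequality $L_au\ge-f_a$ gives
\[
\int_{\R^n}|\delta u|K_a\ud y=2\int_{\R^n}(\delta u)^+K_a\ud y-L_au\le2\int_{\R^n}(\delta u)^+K_a\ud y+1,
\]
and \eqref{eq:S} follows from \eqref{eq:above}. In both cases, Lemma \ref{lem:first} on balls of radius $r$ gives
\[
[u]_{C^\al(B_\rho)}\lesssim Er^\sigma+r^{-\al}.
\]

The gap bound \eqref{eq:gap} says that $\beta-\tau>0$. So we can take $r$ to be a small multiple of a power of $d$ and obtain
\[
S(\rho)\le\tfrac12S(R)+C(R-\rho)^{-\kappa}\quad\mbox{for all }0<\rho<R<1.
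\]
By the usual iteration lemma \cite[Lemma 6.1]{G}, $S(\rho)\le C(1-\rho)^{-\kappa}$. The other claims now follow from \eqref{eq:above} and \eqref{eq:twosided}.
\end{proof}

\begin{proof}[Proof of the estimates in Theorems \ref{thm:schauder} and \ref{thm:strong}]
We cut $u$ off outside $B_{3/2}$ and modify $f_a$ as in Step 1. So we may assume that $u$ has compact support and solves the equation in $B_{5/4}$. We also normalize $\|u\|_{L^\infty}+M_f\le1$.

By Lemma \ref{lem:approx}, $u$ is the uniform limit of classical solutions $v_\va$ of equations, with operators $L_a^\va$, to which Proposition \ref{prop:apriori} applies with constants independent of $\va$. The bounds on second differences pass to the limit. So does the bound on $S$, by Fatou's lemma. For $\beta\in(0,2)\setminus\{1\}$, the bound $|\delta u(x,h)|\le C|h|^\beta$ in $B_{3/4}$ gives the $C^\beta(B_{1/2})$ estimate. Since $\beta>\tau$, the solution is classical. This proves the estimate in Theorem \ref{thm:schauder}.

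It remains to show that the equation holds almost everywhere in Theorem \ref{thm:strong}. For a cut-off function $0\le\eta\in C_c^\infty(B_{3/4})$,
\[
\int\eta\,|\delta v_\va(x,y)|\ud x=2\int\eta\,(\delta v_\va(x,y))^+\ud x-\int v_\va\,\delta\eta(x,y)\ud x\le C\min(1,|y|^\beta).
\]
The right-hand side is integrable against $K^*$. By dominated convergence, $\sup_a|L_a^\va v_\va-L_au|\to0$ in $L^1(B_{1/2})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levy}]
Normalize $M=1$. We first show that second differences are subsolutions. Let $u_\va$ and $f_{a,\va}$ denote mollifications in space and time. Then
\be\label{eq:mollified}
\partial_tu_\va\le L_au_\va+f_{a,\va}\quad\mbox{for every }a.
\ee
This is the standard passage from viscosity to distributional subsolutions. A sup-convolution of $u$ is semiconvex. It satisfies the inequality almost everywhere, up to an error that tends to zero, and the singular part of its Hessian is nonnegative. So the inequality survives mollification, and we then remove the sup-convolution.

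Suppose that a test function $\varphi$ touches $u_\va(x+h,t)+u_\va(x-h,t)-2u(x,t)$ from above. Then $\frac12\big(u_\va(\cdot+h)+u_\va(\cdot-h)-\varphi\big)$ touches $u$ from below. We choose $a$ almost optimal in the supersolution inequality and use \eqref{eq:mollified} at $x\pm h$. This gives $\varphi_t-\mathcal M^+\varphi\le C|h|^2+o(1)$ as $\va\to0$. By stability, $w=\delta u(\cdot,h;\cdot)$ satisfies
\be\label{eq:wsub}
w_t-\mathcal M^+w\le C|h|^2.
\ee

Next we iterate Theorem \ref{thm:onesided}. Decreasing $\sigma$ in the lower bound on $\nu$, we may assume that $2/\sigma$ is not an integer. Suppose that $\delta u\le C|h|^\al$ in $Q_R$, where $R\in(1,2]$ and $\al=j\sigma<2$. This is true for $j=0$. Let $\eta\in C_c^\infty(B_R)$ be a cut-off function equal to $1$ in a ball of radius greater than $1$. We have
\[
\delta(\eta u)=\eta\,\delta u+u\,\delta\eta+\sum_\pm\big(\eta(x\pm h)-\eta(x)\big)\big(u(x\pm h)-u(x)\big).
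\]
By Lemma \ref{lem:first}, $u$ is locally $C^{\al/2}$ in $x$. Hence $\delta(\eta u)\le C|h|^\al$ in all of $\R^n\times(-R,0)$. In a smaller cylinder, $\eta u$ solves the equation with $f_a+L_a((1-\eta)u)$ in place of $f_a$. By the bounds on $K_a$, these functions are equicontinuous and are bounded in $C^2$ with respect to $x$. So \eqref{eq:wsub} holds for $\eta u$, and Theorem \ref{thm:onesided} raises the exponent to $\min(\al+\sigma,2)$ in a smaller cylinder. After finitely many steps, $\delta u\le C|h|^2$ in $Q_1$.

In the stationary case, $u$ is now semiconcave and Lipschitz in $B_{3/4}$. Thus each of the three terms of $L_au_\va$ is bounded from above in $B_{1/2}$. Their sum is bounded from below by \eqref{eq:mollified}. Hence $|L_au|\le C$ and $\mathrm{tr}(A_aD^2u)\ge-C$. If $A_a$ is positive definite, the last inequality and $D^2u\le CI$ imply that $D^2u$ is bounded.
\end{proof}

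\section{Counterexamples}\label{sec:examples}

We write $\Delta^{s/2}=-(-\Delta)^{s/2}$, and fix $\eta\in C_c^\infty(\R^n)$ with $\eta=1$ in $B_3$.

\subsection{The gap bound is sharp}

Let $\tau=\sigma+\al<2$, with $0<\al<1$. For $0<\gamma<2$ and $s\in\{\sigma,\tau\}$ with $s\ne\gamma$ and $s<n+\gamma$, the Fourier transform of homogeneous distributions gives
\[
\Delta^{s/2}(\eta|x|^\gamma)=c_s|x|^{\gamma-s}+\mbox{a smooth function}\quad\mbox{in }B_3\setminus\{0\},
\]
where
\[
c_s=-2^s\,\frac{\Gamma(\frac{n+\gamma}2)\,\Gamma(\frac{s-\gamma}2)}{\Gamma(\frac{n+\gamma-s}2)\,\Gamma(-\frac\gamma2)}.
\]
The smooth function extends smoothly across the origin.

Let $\sigma<\gamma<\tau$ and $u=\eta|x|^\gamma$. Then $c_\sigma<0<c_\tau$. Put
\[
b(x)=\frac{|c_\sigma|}{c_\tau}\min(|x|,2)^\al.
\]
The two singular terms cancel in $\Delta^{\sigma/2}u+b\,\Delta^{\tau/2}u$. So
\[
\Delta^{\sigma/2}u+b(x)\Delta^{\tau/2}u+f=0\quad\mbox{in }B_2,\qquad\mbox{with }f\in C^\al(B_2).
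\]
At $x=0$ the operator reduces to $\Delta^{\sigma/2}$. Since $\gamma>\sigma$, the equation holds there too, by continuity. It therefore holds at every point, and hence in the viscosity sense. The kernel satisfies \eqref{eq:growth}--\eqref{eq:pointwise} with $\Theta=1$. This completes the proof of Theorem \ref{thm:schauder}.

For Theorem \ref{thm:strong}, take $u=\eta|x|^\tau$. Then $f=-\Delta^{\sigma/2}u$ belongs to $C^\al(B_2)$. Moreover $\Delta^{\tau/2}u\ge-C$ in $B_2$. Indeed, the integral over $|y|\le2|x|$ is bounded by scaling, and $\delta u(x,y)\ge-2|x|^\tau$ for all $y$. Thus, for large $N$,
\[
\min\{\Delta^{\sigma/2}u+f,\ \Delta^{\tau/2}u+N\}=0\quad\mbox{in }B_2.
\]
The kernels do not depend on $x$, but $\int|\delta u(0,y)||y|^{-n-\tau}\ud y=\infty$. This completes the proof of Theorem \ref{thm:strong}.

\subsection{Theorem \ref{thm:levy} is optimal}\label{sec:noC2}

Let $n=1$, $0<\sigma<1$ and $\sigma+1<\tau\le2$. Put $\vartheta=\tau-\sigma\in(1,2)$. The function $G=\Delta^{\vartheta/2}\sqrt{1+x^2}$ is continuous, and $0<G\le C(1+|x|)^{1-\vartheta}$. With $x_j=2^{-j}$ and $r_j=4^{-j}$, let
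\[
g(x)=-\eta(x)\sum_{j\ge1}r_j^{\vartheta-1}\sqrt{(x-x_j)^2+r_j^2},\qquad u=(-\Delta)^{-\sigma/2}g.
\]
Then $u$ is bounded, and in $B_2$
\[
-\Delta^{\tau/2}u=-\Delta^{\vartheta/2}g=\sum_{j\ge1}G\Big(\frac{x-x_j}{r_j}\Big)+\mbox{a smooth function}.
\]
At any $x$, for all but at most one $j$, the $j$-th term is bounded by $C2^{-j(\vartheta-1)}$. So the sum is bounded. Its values at $x_k$ converge to its value at $0$ plus $G(0)$. Hence $\Delta^{\tau/2}u$ is bounded and discontinuous.

The function $g$ is concave in $B_3$. So in $B_2$ it is the infimum of a bounded family of affine functions $f_a$. For large $N$,
\[
\min\Big\{\inf_a\big(\Delta^{\sigma/2}u+f_a\big),\ \Delta^{\sigma/2}u+\Delta^{\tau/2}u+N\Big\}=0\quad\mbox{in }B_2.
\]
This equation satisfies the hypotheses of Theorem \ref{thm:levy}, and its last operator applied to $u$ is discontinuous. For $\tau=2$, the solution is $C^{1,1}$ but not $C^2$.

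\subsection{Proof of Theorem \ref{thm:KS}}

The solution will have a spike on a shrinking ball. The order is low inside the ball, so that the spike decays slowly, and it equals $\tau$ outside.

Decreasing $\tau$, we may assume $\tau<n$. Let $G\in C_c^\infty(B_1)$ be nonnegative, radial and nonincreasing in $|x|$, and normalize it so that $U=(-\Delta)^{-\tau/2}G$ has $U(0)=1$. Then $U>0$, $\xi\cdot\nabla U(\xi)\le0$, and $|\nabla^jU(\xi)|\le C_j(1+|\xi|)^{\tau-n-j}$. Choose
\[
\frac1\tau<\kappa<\frac1\sigma,\qquad 0<q<\min\Big\{n-\tau,\tau,\frac1\kappa\Big\},\qquad \mu=q\Big(\kappa-\frac1\tau\Big),
\]
and then $0<\va<\min\{\mu,1-\kappa\sigma\}$. For $-1\le t<0$, put
\[
\rho=|t|^\kappa,\qquad V(x,t)=(1+|t|^\va)\,U(x/\rho).
\]
Then $g:=-\Delta^{\tau/2}V$ is nonnegative and vanishes for $|x|\ge\rho$. Moreover,
\be\label{eq:V}
V_t\le-\va|t|^{\va-1}U(x/\rho),\qquad |\partial_t^jV|\le C|t|^{-j}\min\{1,(\rho/|x|)^q\}\quad\mbox{for }j=1,2.
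\ee

Let $P_\ell$ be the semigroup generated by $\Delta^{\tau/2}$, and define
\[
e(\cdot,t)=-\int_0^{t+1}P_\ell V_t(\cdot,t-\ell)\ud\ell,\qquad u=V+e.
\]
Then $u$ is smooth for $t<0$, and
\be\label{eq:fast}
u_t=\Delta^{\tau/2}u+g.
\ee
Since $P_\ell|x|^{-q}\le C\ell^{-q/\tau}$, it follows from \eqref{eq:V} that
\[
|P_\ell\,\partial_t^jV(\cdot,t-\ell)|\le C(|t|+\ell)^{\kappa q-j}\ell^{-q/\tau}.
\]
For $j=1$ this is at most $C\ell^{\mu-1}$. So $e$ is bounded and extends continuously to $t=0$. For $j=2$, differentiating the formula for $e$ gives $|e_t|\le C|t|^{\mu-1}$. The operator $\Delta^{\sigma/2}P_\ell$ has norm at most $C\ell^{-\sigma/\tau}$ on $L^\infty$, and therefore
\[
|\Delta^{\sigma/2}u|\le C\rho^{-\sigma}+C\int_0^\infty\frac{\ell^{-\sigma/\tau}}{|t|+\ell}\ud\ell\le C|t|^{-\kappa\sigma}.
\]
By the choice of $\va$, for $|x|\le\rho$ and $|t|<t_0$ small we have
\[
u_t\le-c|t|^{\va-1}+C|t|^{\mu-1}\le\Delta^{\sigma/2}u.
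\]

Together with \eqref{eq:fast}, this shows that $\Delta^{\tau/2}u\le u_t\le\Delta^{\sigma/2}u$ for $|x|\le\rho$, while $u_t=\Delta^{\tau/2}u$ for $|x|\ge\rho$. By the intermediate value theorem, at each point there is a largest $s\in[\sigma,\tau]$ with $u_t=\Delta^{s/2}u$. This function $s(x,t)$ is upper semicontinuous, hence Borel. Finally, let $|x_t|=\sqrt\rho$. Then $V(0,t)\to1$, $V(x_t,t)\to0$ and $e(0,t)-e(x_t,t)\to0$ as $t\to0$.\qed

\appendix
\section{Appendix: an approximation lemma}

We use the following existence theorem of Serra \cite[Theorem 1.3(b)]{Se}. Suppose that the kernels are even and comparable to $|y|^{-n-\tau}$, uniformly in $a$ and $x$, and that for some $\al'>0$ and all $r>0$,
\[
\int_{B_{2r}\setminus B_r}|K_a(x,y)-K_a(x',y)|\ud y\le\frac{C|x-x'|^{\al'}}{r^\tau},\qquad [K_a(x,\cdot)]_{C^{\al'}(\R^n\setmin B_r)}\le\frac{C}{r^{n+\tau+\al'}},
\]
and $\|f_a\|_{C^{\al'}(B_1)}\le C$. Suppose also that $\al'$ is small enough in terms of $n$, $\tau$ and the ellipticity constants, and that $\tau+\al'$ is not an integer. Then the Dirichlet problem for the Bellman equation in $B_1$, with bounded continuous exterior data, has a classical solution in $C^{\tau+\al'}_{loc}(B_1)\cap C(\R^n)$.

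Let $\zeta\in C_c^\infty(B_2)$ be even, with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. For $0<\va<1$, let $L_a^\va$ have the kernel
\[
K_a^\va(x,y)=\zeta(\va y)K_a(x,y)+\va|y|^{-n-\tau}.
\]
These kernels satisfy the hypotheses of Serra's theorem, with constants that depend on $\va$. They also inherit each of \eqref{eq:growth}, \eqref{eq:holder}, \eqref{eq:pointwise} and \eqref{eq:relative} from $K_a$, with constants that do not depend on $\va$. In \eqref{eq:pointwise} we replace $k$ by $k+\va r^{-n-\tau}$ and keep the same $\Theta$.

\begin{lem}\label{lem:approx}
Assume the hypotheses of Theorem \ref{thm:schauder} or of Theorem \ref{thm:strong}, and let $u\in C_c(\R^n)$ be a viscosity solution in $B_{5/4}$. Let $v_\va$ be the classical solution of
\[
\inf_{a\in\mathcal A}\{L_a^\va v_\va+f_a\}=0\quad\mbox{in }B_1,\qquad v_\va=u\quad\mbox{in }\R^n\setminus B_1.
\]
Then $\|v_\va\|_{L^\infty}\le C(\|u\|_{L^\infty}+M_f)$, and $v_\va\to u$ uniformly as $\va\to0$.
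\end{lem}

\begin{proof}
Let $\phi_0=(4-|x|^2)^+$. For $x\in B_1$ we have $\delta\phi_0(x,y)\le0$ for all $y$, and $\delta\phi_0(x,y)=-2|y|^2$ for $|y|\le1$. So $L_a\phi_0\le-c$ and $L^\va_a\phi_0\le-c$ in $B_1$. The bound on $v_\va$ follows from the maximum principle.

\emph{A boundary barrier.} Let $\vartheta=\sigma/4$, and fix $\kappa>0$ with $(2/\vartheta)^\kappa\le3/2$. Let $\psi$ be bounded, concave and nondecreasing on $[0,\infty)$, equal to $(\log\frac1t)^{-\kappa}$ for small $t>0$, and zero for $t\le0$. Put $\phi_1(x)=\psi(1-|x|^2)$. Let $t=1-|x|^2>0$ be small, and write $e=2|x\cdot y|$. Then
\[
\delta\phi_1(x,y)\le\psi(t+e)+\psi(t-e)-2\psi(t).
\]
If $e\le t$, this is nonpositive by concavity. If $e\ge t$ and $|y|\le t^\vartheta$, it is at most $\psi(t^{\vartheta/2})-2\psi(t)\le-\psi(t)/2$. The second case includes a subset of $B_{4t}$ of measure $ct^n$. Hence
\[
L_a^\va\phi_1(x)\le-c\,\psi(t)t^{-\sigma}+Ct^{-\vartheta\tau}\le-1\quad\mbox{for }0<t<t_1,
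\]
where $t_1$ does not depend on $a$ or $\va$.

Given $x_0\in\partial B_1$ and $\eta>0$, we compare $v_\va$ in the layer $0<t<t_1$ with
\[
u(x_0)\pm\Big(\eta+C_\eta\frac{|x-x_0|^2}{1+|x-x_0|^2}+C'_\eta\phi_1(x)\Big),
\]
choosing first $C_\eta$ and then $C'_\eta$ large. This shows that the $v_\va$ are equicontinuous at $\partial B_1$. They are equicontinuous in $B_1$ by Proposition \ref{prop:apriori}. Let $v$ be any uniform limit along a sequence $\va\to0$. Then $v=u$ outside $B_1$, and by stability $v$ is a viscosity solution of the original equation in $B_1$. By Proposition \ref{prop:apriori} and Fatou's lemma,
\be\label{eq:vstrong}
\sup_{a\in\mathcal A}\int_{\R^n}|\delta v(z,y)|\bar K_a(z,y)\ud y\quad\mbox{is locally bounded in }B_1.
\ee

\emph{The limit is $u$.} Suppose that $\sup(u-v)>0$, and fix $\eta>0$ with $\sup(u-v-\eta\phi_0)>0$. Let $(x,z)$ maximize
\[
u(x)-v(z)-\eta\phi_0(x)-|x-z|^2/\varrho.
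\]
Along a sequence $\varrho\to0$, both $x$ and $z$ converge to one point of $B_1$. By maximality,
\[
\delta u(x,y)\le\delta v(z,y)+\eta\,\delta\phi_0(x,y)\quad\mbox{for all }y.
\]
We write the viscosity inequalities for $u$ at $x$ and for $v$ at $z$, using the test functions only for $|y|<r$. Their contribution is $O(r^{2-\tau}/\varrho)$. We take $a$ almost optimal at $z$, subtract the two inequalities, and let $r\to0$. This gives
\[
c\eta\le\sup_{a\in\mathcal A}\int_{\R^n}|\delta v(z,y)|\,|K_a(x,y)-K_a(z,y)|\ud y+M_f|x-z|^\al.
\]
By \eqref{eq:barK} and \eqref{eq:vstrong}, the right-hand side is at most $C|x-z|^\al$. This is a contradiction as $\varrho\to0$.

If $\sup(v-u)>0$, we exchange $u$ and $v$. Now $\delta u(z,y)\ge\delta v(x,y)-\eta\,\delta\phi_0(x,y)$, so the difference of the kernels is again integrated against $\delta v$, and we reach the same contradiction. Hence $v=u$.
\end{proof}

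\end{document}
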